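\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Mol}{Mol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
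\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Atiyah and Todd classes of arbitrary Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a Molino class to every singular foliation and prove that it can vanish only if the foliation is regular. For any Lie algebroid $A$, the Atiyah class of the dg manifold $A[1]$ projects onto the Molino class of the characteristic foliation and restricts to the Atiyah class of the isotropy. This removes the regularity assumption from a theorem of Xiang. We then determine exactly when the Atiyah class of $A[1]$ vanishes: $A$ must be an abelian extension of a regular foliation whose extension class is annihilated by a transverse Hessian operator. The criterion extends to Lie $n$-algebroids. We also compute the factors by which the Todd class fails to respect the Atiyah sequence.
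\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atiyah's obstruction to holomorphic connections~\cite{Atiyah} has a counterpart for regular foliations, Molino's obstruction to projectable transverse connections~\cite{Molino}. Both are instances of the Atiyah class of a dg manifold, studied by Mehta, Sti\'enon and Xu~\cite{MSX}; see~\cite{CXX}. This class vanishes exactly when some affine connection is invariant under the homological vector field. The associated Todd class enters the Duflo--Kontsevich theorem for dg manifolds~\cite{LSX,SX}.

A Lie algebroid $A\to M$ with anchor $\rho$ determines a dg manifold $A[1]$~\cite{Vai}. It also determines an Atiyah sequence
\begin{equation}\label{eq:seq}
0\to\cK\to\Gamma(A)\xrightarrow{\rho}\cF\to0,
\end{equation}
where $\cF\subseteq\X(M)$ is a singular foliation. If $A$ is regular, then $\cK$ and $\cF$ are the section spaces of vector bundles $K$ and $F$. In that case Xiang~\cite[Theorem~4.9]{Xiang} proved that the Atiyah class of $A[1]$ restricts to that of $K[1]$ and projects onto the Molino class of $F$. In particular, its vanishing forces the vanishing of these two classes. In this paper we remove the regularity assumption, and we find the remaining obstructions that turn this implication into an equivalence.

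The first task is to define the Molino class of a singular foliation. Laurent-Gengoux, Louis and Ryvkin ask for such a class in~\cite[Questions~3.3.2 and~3.3.3]{LLR}, and suggest the conjecture that its vanishing forces regularity. Related Atiyah classes, for $L_\infty$-pairs and for representations up to homotopy, appear in~\cite{Zeng,BL}. We define $\Mol(\cF)$ as the class of the Lie algebra cocycle
\[
\cF\ni X\longmapsto L_X\nabla \mod \cF,
\]
where $\nabla$ is a torsion-free connection on $M$. No resolution of $\cF$ is needed. We prove the conjecture for this class (see Theorem~\ref{thm:molino}). We then extend Xiang's theorem to every Lie algebroid, and show that $\Mol(\cF)$ carries the same information as the Atiyah class of a universal Lie $\infty$-algebroid~\cite{LLS} of $\cF$, whenever one exists (see Theorem~\ref{thm:funct}).

Our main theorem (see Theorem~\ref{thm:main}) says that the Atiyah class of $A[1]$ vanishes if and only if $A$ is regular, $K$ is abelian, and the extension class $c\in H^2(F;K)$ satisfies an equation
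\[
(\nabla^2+\Theta)\,c=0\quad\text{in } H^2(F;S^2B^*\otimes K),\qquad B=T_M/F.
\]
Here $\nabla$ is built from projectable connections on $B$ and $K$, and $\Theta$ is a flat section of $S^2B^*\otimes\End K$. The existence of a projectable connection on $K$ and the equation itself are two obstructions that the Atiyah classes of $K[1]$ and $F[1]$ do not detect. Both occur. The proof gives a complete sequence of obstructions for every Lie $n$-algebroid (see Theorem~\ref{thm:tower}). For fibrations with compact simply connected fibres, the equation becomes a condition on the periods of $c$ (see Theorem~\ref{thm:periods}).

The closest earlier work on vanishing is that of Pugliese, Sparano and Vitagliano~\cite{PSV}. They identify invariant connections on $A[1]$ with infinitesimally multiplicative (IM) connections, which integrate to multiplicative connections on source simply connected groupoids. They observe that regularity and abelian isotropy are necessary, prove existence for transitive Lie algebroids with abelian isotropy, and construct further examples. Theorem~\ref{thm:main} settles the existence problem for IM connections in general. Like them, we work with geodesic sprays. In the opposite range of degrees, Seol~\cite{Seol} showed that the Atiyah class of the derived zero locus of a section vanishes exactly when the section meets zero cleanly. His condition reappears in Theorem~\ref{thm:periods}.

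For Todd classes, correction factors are needed on both sides of~\eqref{eq:seq} (see Theorem~\ref{thm:todd}). Restriction to an isotropy Lie algebra gives its Duflo element exactly when that algebra acts nilpotently on the normal space. The factor on the other side is present even for regular $A$, so the projection statement for Todd classes in~\cite{Xiang} has to be amended (see Example~\ref{ex:todd}).

Throughout, manifolds are real and smooth, $M$ is connected, and vector bundles have finite rank. Brackets of derivations are graded commutators.

\section{Atiyah and Todd classes of dg manifolds}

This section fixes notation and collects standard facts; see~\cite{MSX,SX,LLS}.

\subsection{Lie $n$-algebroids}
A \emph{Lie $n$-algebroid} over $M$ is a dg manifold $(\cM,Q)$ whose algebra of functions $\cO$ is locally freely generated over $C^\infty_M$ by finitely many elements of degrees $1,\dots,n$. Those with $n=1$ are the dg manifolds $A[1]$. We write $\pi$ for the projection of any such manifold to its base.

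Put $E_0=T_M$. For $k\ge1$, define a vector bundle $E_k$ by letting $\Gamma(E_k^*)$ be the quotient of $\cO^k$ by the products of functions of positive degree. Then $Q$ induces bundle maps $\ell_k^*\colon E_{k-1}^*\to E_k^*$, with $\ell_1^*(df)=Qf$. Their transposes form a complex
\[
0\to E_n\xrightarrow{\ell_n}\cdots\xrightarrow{\ell_2}E_1\xrightarrow{\ell_1}T_M.
\]
The \emph{characteristic foliation} is $\cF=\ell_1\Gamma(E_1)$. We call $\cM$ \emph{regular} if every $\ell_k$ has constant rank, and \emph{universal} if $\Gamma(E_{\ge1})$ is a resolution of $\cF$.

Let $\fa$ be the space of vector fields of degree $-1$. Each $a\in\fa$, restricted to $\cO^1$, defines a section $\bar a$ of $E_1$, and all sections arise in this way. Put
\[
\rho(a)=[Q,a]|_{C^\infty(M)}=\ell_1(\bar a),\qquad [a,b]_Q=[[Q,a],b].
\]
The map $\rho\colon\fa\to\cF$ is onto and preserves brackets. For $\cM=A[1]$, these are the anchor and the bracket of $\fa=\Gamma(A)$. We say that $\cM$ has \emph{abelian isotropy} if the section of $E_1$ defined by $[a,b]_Q$ lies in $\im\ell_2$ at every point where $\rho(a)$ and $\rho(b)$ vanish.

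\subsection{Atiyah classes and sprays}
Let $\cS(\cM)=\bigoplus_r\cS_r(\cM)$, with $\cS_r(\cM)=\Gamma(S^rT^*_\cM)$, be the algebra of fibrewise polynomial functions on $T_\cM$. We call $r$ the \emph{order}; superscripts denote degrees. Thus $\cS^0(\cM)=\cS(M)$. The differential of $f\in\cO$ is written $\dot f\in\cS_1(\cM)$ and has the same degree as $f$. A vector field $X$ acts on $\cS(\cM)$ by Lie derivative, which we again denote by $X$, so that $X\dot f=(Xf)^{\boldsymbol\cdot}$.

Let $\cT(\cM)$ be the space of derivations of $\cS(\cM)$ that raise the order by one and vanish on $\cO$. We identify it with $\Gamma(S^2T_\cM^*\otimes T_\cM)$, letting a tensor $T$ act on one-forms by $\alpha\mapsto-\alpha\circ T$. With the differential $\delta=[Q,-]$, it is a direct summand of the complex $\Gamma(T^*_\cM\otimes\End T_\cM)$.

A \emph{spray} is a degree $0$ derivation $Z$ of $\cS(\cM)$ that raises the order by one and satisfies $Zf=\dot f$ for $f\in\cO$. The symmetrized covariant derivative of a torsion-free connection $\nabla$ is a spray; in coordinates, $Z\dot z=-\Gamma(\dot z,\dot z)$. This is a natural affine bijection between torsion-free connections and sprays, and it takes $L_X\nabla$ to $[X,Z]$. The Atiyah cocycle of $\nabla$ is $L_Q\nabla$. Hence the Atiyah class is
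\[
\At_\cM=\big[\,[Q,Z]\,\big]\in H^1(\cT(\cM)).
\]
It vanishes if and only if there is an \emph{invariant} spray, that is, one commuting with $Q$.

\begin{lemma}\label{lem:nat}
For a morphism of dg manifolds $\phi\colon\cN\to\cM$, we have $T\phi\circ\At_\cN=\phi^*\At_\cM$ in $H^1(\Gamma(S^2T^*_\cN\otimes\phi^*T_\cM))$.
\end{lemma}
\begin{proof}
Choose sprays $Z_\cN$ and $Z_\cM$. The map $Z_\cN\phi^*-\phi^*Z_\cM$ is a derivation along $\phi^*\colon\cS(\cM)\to\cS(\cN)$ that vanishes on functions. It is therefore a section of $S^2T^*_\cN\otimes\phi^*T_\cM$. Its differential is $[Q,Z_\cN]\phi^*-\phi^*[Q,Z_\cM]$.
\end{proof}

\subsection{Todd classes}
A dg vector bundle $\cE$ over $\cM$ has an Atiyah class $\At(\cE)\in H^1(\Gamma(T_\cM^*\otimes\End\cE))$, the obstruction to an invariant connection on $\cE$. Its scalar Atiyah classes and Todd class are
\[
\ch_k(\cE)=\frac1{k!}\Big(\frac{\sqrt{-1}}{2\pi}\Big)^k\str\At(\cE)^k\quad(k\ge1),\qquad
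\Td(\cE)=\Ber\frac{\At(\cE)}{1-e^{-\At(\cE)}}.
\]
They lie in $\prod_kH^k(\Omega^k(\cM))$. We write $\Td_\cM=\Td(T_\cM)$.

\begin{lemma}\label{lem:add}
These classes commute with pullback. In short exact sequences of dg vector bundles, $\ch_k$ is additive and $\Td$ is multiplicative. Moreover $\Td(\cE[1])=\Td(\cE)^{-1}$, and $\Td(\cE)=1$ if $\cE$ is contractible.
\end{lemma}
\begin{proof}
For the first claim, use the pullback connection. For the second, split the sequence as graded bundles and use a direct sum connection. Its Atiyah cocycle is triangular, with the cocycles of the subbundle and the quotient on the diagonal. A shift inverts the Berezinian. Finally, if $\cE$ is contractible then so is $T^*_\cM\otimes\End\cE$, whence $\At(\cE)=0$.
\end{proof}

\section{Molino classes of singular foliations}

\subsection{The Molino class}
A \emph{singular foliation} is a locally finitely generated, involutive subsheaf of $C^\infty_M$-modules of the sheaf of vector fields. We identify it with its module $\cF$ of global sections. Put
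\[
\cB=\X(M)/\cF,\qquad \cP=\Gamma(S^2T^*_M)\otimes_{C^\infty(M)}\cB.
\]
Since $\Gamma(S^2T_M^*)$ is finitely generated and projective, $\cP$ is the quotient of $\cT(M)$ by the tensors $T$ with $T(u,v)\in\cF$ for all $u,v\in\X(M)$. The Lie derivative makes $\cP$ a module over the real Lie algebra $\cF$.

For a torsion-free connection $\nabla$ on $M$, the map $X\mapsto L_X\nabla$ defines a Lie algebra $1$-cocycle $\cF\to\cP$, because $L_{[X,Y]}\nabla=L_XL_Y\nabla-L_YL_X\nabla$. Adding a tensor to $\nabla$ changes it by a coboundary.

\begin{definition}
The class $\Mol(\cF)\in H^1(\cF;\cP)$ of this cocycle is the \emph{Molino class} of $\cF$.
\end{definition}

Suppose that $\cF=\Gamma(F)$ is regular, and put $B=T_M/F$. An $F$-module $W$ has an Atiyah class $\At_W\in H^1(F;B^*\otimes\End W)$. It is represented by $X\mapsto R(X,-)$, where $R$ is the curvature of a connection extending the action of $F$. It vanishes exactly when $W$ has a \emph{projectable} connection, one locally pulled back from the leaf space~\cite{Molino,CSX}. The classical Molino class is $\At_B$, for the Bott action on $B$.

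We shall use the identity
\begin{equation}\label{eq:LX}
(L_X\nabla)(u,v)=\nabla_u\nabla_vX-\nabla_{\nabla_uv}X+R(X,u)v,
\end{equation}
which holds for every torsion-free connection.

\begin{proposition}\label{prop:regular}
If $\cF=\Gamma(F)$ is regular, then $\At_B$ lies in $H^1(F;S^2B^*\otimes B)$. The natural map $H^1(F;S^2B^*\otimes B)\to H^1(\cF;\cP)$ is injective and sends $\At_B$ to $\Mol(\cF)$.
\end{proposition}
\begin{proof}
Patching the flat connections of foliation charts gives a torsion-free $\nabla$ that preserves $F$. The induced connection on $B$ extends the Bott action. By~\eqref{eq:LX}, $(L_X\nabla)(u,v)\equiv R(X,u)v$ modulo $\cF$ for $X\in\cF$. So the classical cocycle is symmetric and represents $\Mol(\cF)$.

Suppose that a $C^\infty(M)$-linear cocycle equals $X\mapsto L_Xt$ for some $t\in\cP=\Gamma(S^2T_M^*\otimes B)$. Then
\[
0=(L_{fX}t-fL_Xt)(u,u)=2u(f)\,t(X,u)
\]
for all $f$, $u$ and $X\in\cF$. Hence $t\in\Gamma(S^2B^*\otimes B)$, which proves injectivity.
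\end{proof}

\subsection{Vanishing of the Molino class}

\begin{theorem}\label{thm:molino}
A singular foliation $\cF$ has $\Mol(\cF)=0$ if and only if it is regular and its normal bundle admits a projectable connection.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:regular}, it suffices to show that $\Mol(\cF)=0$ implies regularity. After subtracting a tensor from $\nabla$, we may assume that $L_X\nabla$ takes values in $\cF$ for all $X\in\cF$. By~\eqref{eq:LX},
\[
(L_{fX}\nabla-fL_X\nabla)(u,u)=2u(f)\nabla_uX+(\nabla df)(u,u)\,X.
\]
Thus $u(f)\nabla_uX\in\cF$. Choose $u$ and $f$ equal to $\partial/\partial z^j$ and $z^j$ near a given point. It follows that $\nabla$ preserves the sheaf $\cF$.

Local generators $X_1,\dots,X_r$ of $\cF$ therefore satisfy $\nabla X_i=\sum_j\gamma_i^j\otimes X_j$ for some one-forms $\gamma_i^j$. If $\alpha$ is a parallel covector along a curve, then the functions $\alpha(X_i)$ solve a homogeneous linear system of ordinary differential equations. Hence parallel transport preserves the annihilator of the span of the $X_i$. This span thus has locally constant dimension and is a subbundle $F$. Near each point some of the $X_i$ form a frame of $F$, so $\cF=\Gamma(F)$.
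\end{proof}

\section{Atiyah classes of Lie algebroids}

\subsection{Functoriality with respect to the Atiyah sequence}
For a Lie $n$-algebroid with characteristic foliation $\cF$, let $H^1(\fa;\cP)$ be the space of $\R$-linear maps $\zeta\colon\fa\to\cP$ satisfying
\[
\zeta([a,b]_Q)=L_{\rho(a)}\zeta(b)-L_{\rho(b)}\zeta(a),
\]
modulo the maps $a\mapsto L_{\rho(a)}t$ with $t\in\cP$. For $A[1]$, this is the first cohomology of the Lie algebra $\Gamma(A)$. The pullback
\[
\rho^*\colon H^1(\cF;\cP)\to H^1(\fa;\cP)
\]
is injective, because $\rho$ is onto.

Let $A$ be any Lie algebroid, and let $\Sigma\subseteq M$ be a submanifold along which $\rho$ has constant rank. For example, $\Sigma$ may be a point or a leaf, or $M$ itself when $A$ is regular. Let $K_\Sigma$, $F_\Sigma$ and $B_\Sigma$ be the kernel, image and cokernel of $\rho\colon A|_\Sigma\to T_M|_\Sigma$. Then $K_\Sigma$ is a bundle of Lie algebras, and the inclusion $i\colon K_\Sigma[1]\to A[1]$ is a morphism of dg manifolds.

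\begin{theorem}\label{thm:funct}
Let $\cM$ be a Lie $n$-algebroid with characteristic foliation $\cF$.
\begin{enumerate}
\item There is a canonical linear map $\Pr\colon H^1(\cT(\cM))\to H^1(\fa;\cP)$, and
\[
\Pr(\At_\cM)=\rho^*\Mol(\cF).
\]
\item If $\cM$ is universal, then $\Pr$ is injective. Thus $\At_\cM$ and $\Mol(\cF)$ determine each other.
\item If $\cM=A[1]$, then $i^*\At_{A[1]}=Ti\circ\At_{K_\Sigma[1]}$ for every $\Sigma$ as above.
\end{enumerate}
\end{theorem}

For the proof we need leading terms of tensors. Write $\cS=\cS(\cM)$ and $\cT=\cT(\cM)$, and take tensor products over $C^\infty(M)$. We say that $T\in\cT^j$ \emph{vanishes below $k$} if $T\dot f=0$ for all functions $f$ of degree less than $k$. The map $f\mapsto T\dot f$ on $\cO^k$ then defines an element
\[
T_k\in\cS_2^{k+j}\otimes\Gamma(E_k).
\]
Every element of this module arises in this way, as one sees using coordinates and a partition of unity. If $k\ge1$, then $\delta T$ vanishes below $k-1$, and
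\begin{equation}\label{eq:lead}
(\delta T)_{k-1}=-(-1)^j(1\otimes\ell_k)T_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:funct}]
(1) An element of $\cT^0$ restricts to a derivation of $\cS^0=\cS(M)$, that is, to an element of $\cT(M)$. Reduction modulo $\cF$ gives a surjection $r\colon\cT^0\to\cP$. Elements of $\cT^{-1}$ vanish below $1$, so $r\circ\delta=0$ by~\eqref{eq:lead}.

For $T\in\cT^1$, define $\Pr(T)(a)=r[a,T]$. The Jacobi identity gives
\begin{equation}\label{eq:cartan}
[[Q,a],U]=[Q,[a,U]]+[a,[Q,U]]
\end{equation}
for every derivation $U$. Taking $U\in\cT^0$ and applying $r$, we obtain
\begin{equation}\label{eq:prdelta}
\Pr(\delta U)(a)=L_{\rho(a)}r(U).
\end{equation}
If $\delta T=0$, then $[[Q,a],T]=\delta[a,T]$, and hence
\[
[[a,b]_Q,T]=[[Q,a],[b,T]]-[b,\delta[a,T]].
\]
Applying $r$ and~\eqref{eq:prdelta} shows that $\Pr(T)$ is a cocycle. So $\Pr$ descends to cohomology.

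A spray $Z$ on $\cM$ restricts on $\cS^0$ to the spray of a connection $\nabla$ on $M$. Take $U=Z$ in~\eqref{eq:cartan} and apply $r$. Since $[a,Z]\in\cT^{-1}$, we get $\Pr([Q,Z])(a)=L_{\rho(a)}\nabla$ modulo $\cF$.

(2) Let $T\in\cT^1$ be a cocycle whose class is killed by $\Pr$. By~\eqref{eq:prdelta} and the surjectivity of $r$, we may assume that $r[a,T]=0$ for all $a$. Each $a$ defines a $C^\infty(M)$-linear map $\cS_2^1\to\cS_2^0$. Our assumption says that the image $\bar T_0\in\cS_2^1\otimes\cB$ of $T_0$ is killed by every $a\otimes1$.

In a local frame $\xi^\alpha$ of $E_1^*$, an element of $\cS_2^1$ has the form $\sum(p_\alpha\xi^\alpha+q_\alpha\dot\xi^\alpha)$, with $p_\alpha\in\cS_2(M)$ and $q_\alpha\in\cS_1(M)$. The field $a$ sends it to $\sum(p_\alpha a^\alpha+q_\alpha\dot a^\alpha)$, where $a^\alpha=a(\xi^\alpha)$. If this vanishes at a point for every $1$-jet of $\bar a$, then all $p_\alpha$ and $q_\alpha$ vanish there. Choose $a_1,\dots,a_N$ such that the $1$-jets of the $\bar a_j$ span $J^1E_1$ everywhere. Then $(a_1,\dots,a_N)\colon\cS_2^1\to(\cS_2^0)^N$ is a fibrewise injective bundle map, so it has a left inverse. Hence $\bar T_0=0$, that is, $T_0\in\im(1\otimes\ell_1)$.

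Suppose inductively that $T$ vanishes below $k$ and that $T_k\in\im(1\otimes\ell_{k+1})$. By~\eqref{eq:lead}, there is $U\in\cT^0$, vanishing below $k+1$, such that $T'=T-\delta U$ vanishes below $k+1$. Since $\delta T'=0$, we have $(1\otimes\ell_{k+1})T'_{k+1}=0$. The complex $\Gamma(E_\bullet)$ is exact at $\Gamma(E_{k+1})$, and $\cS_2^{k+2}$ is projective. So $T'_{k+1}\in\im(1\otimes\ell_{k+2})$, and the induction continues. A tensor vanishing below $n+1$ is zero. Thus $T$ is exact.

(3) This is Lemma~\ref{lem:nat} for the morphism $i$.
\end{proof}

\begin{remark}
Parts (1) and (2) also hold for $n=\infty$, with finitely many generators in each degree and with $\cT$ defined as a space of derivations. Indeed, the $k$-th correction $U$ vanishes below $k+1$, so the sum of the corrections is finite on each generator.
\end{remark}

Together with Theorem~\ref{thm:molino}, this gives the following.

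\begin{corollary}
The Atiyah class of a universal Lie $\infty$-algebroid of $\cF$ vanishes if and only if $\cF$ is regular and its normal bundle admits a projectable connection.
\end{corollary}

\subsection{The tangent bundle along the isotropy}
The bundle $K_\Sigma$ acts on $B_\Sigma$ by the normal representation
\[
\lambda(a)u=[\rho(a),u]\mod F_\Sigma,
\]
computed with arbitrary extensions of $a$ and $u$. So $\pi^*B_\Sigma$ is a dg vector bundle over $K_\Sigma[1]$.

\begin{lemma}\label{lem:filt}
There are dg subbundles $\cE_1\subseteq\cE_2\subseteq i^*T_{A[1]}$ such that $\cE_1=\pi^*K_\Sigma[1]$, the quotient $\cE_2/\cE_1$ is contractible, and $i^*T_{A[1]}/\cE_2=\pi^*B_\Sigma$.
\end{lemma}
\begin{proof}
The projection $K_\Sigma[1]\to\Sigma$ is a dg morphism for the zero vector field on $\Sigma$. Let $\cE_1$ be the image under $Ti$ of its vertical bundle. Let $\cE_2$ be generated by the vertical sections $a\in\Gamma(A|_\Sigma[1])$ and their differentials $Qa$. Since $Qa$ projects to $\rho(a)$, the bundle $\cE_2$ is the preimage of $\pi^*F_\Sigma$ under $i^*T_{A[1]}\to\pi^*(T_M|_\Sigma)$.

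If $a_j$ is a local frame of $A|_\Sigma/K_\Sigma$, then the $a_j$ and $Qa_j$ form a frame of $\cE_2/\cE_1$. Let $\kappa$ be the projection of $\cE_2/\cE_1$ to $\pi^*F_\Sigma$, followed by the inverse of $\rho\colon A|_\Sigma/K_\Sigma\to F_\Sigma$. Then $[Q,\kappa]$ fixes each $a_j$ and commutes with $Q$. So it is the identity.

Finally, let $\tilde u$ be a degree $0$ vector field on $A[1]$ lifting $u\in\X(M)$. For $a\in\Gamma(A)$ and $f\in C^\infty(M)$,
\[
a([Q,\tilde u]f)=[\rho(a),u]f+\rho([\tilde u,a])f.
\]
Thus the differential on the last quotient is the one defined by $\lambda$.
\end{proof}

\begin{remark}
For regular $A$ and $\Sigma=M$, Theorem~\ref{thm:funct} gives back~\cite[Theorem~4.9]{Xiang}. For the projection, use Proposition~\ref{prop:regular}. For the restriction, let $\cE\subseteq T_{K[1]}$ be the preimage of a complement of $F$ in $T_M$. The Atiyah cocycles of $K[1]$ vanish on $\cS(M)$, so they take values in $\cE$. By Lemma~\ref{lem:filt}, $Ti$ embeds $\cE$ in $i^*T_{A[1]}$ with contractible quotient. Hence part (3) recovers $\At_{K[1]}$ from $i^*\At_{A[1]}$.
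\end{remark}

\section{Vanishing of Atiyah classes}

\subsection{The main theorem}

\begin{definition}
A \emph{Hessian datum} on a graded vector bundle $\cV\to\cN$ is a triple $h=(\nabla^\cN,\nabla^\cV,\Theta)$. It consists of a torsion-free connection on $\cN$, a connection on $\cV$, and a degree $0$ section $\Theta$ of $S^2T_\cN^*\otimes\End\cV$. Its \emph{Hessian operator} is
\[
D_h=\nabla^2+\Theta\colon\Gamma(\cV)\to\Gamma(S^2T^*_\cN\otimes\cV),
\]
where $\nabla^2$ is the symmetrized second covariant derivative.
\end{definition}

Let $F$ be a regular foliation. For an $F$-module $W$, let $W^\flat$ be its sheaf of flat sections, so that $H^\bullet(F;W)=H^\bullet(M;W^\flat)$. An $F$-module $K$ descends to a vector bundle on each local leaf space. A \emph{transverse Hessian datum} on $K$ is a compatible family of Hessian data on these bundles. Equivalently, it consists of a projectable torsion-free connection on $B$, a projectable connection on $K$, and a flat section of $S^2B^*\otimes\End K$. Such data exist if and only if $\At_B=0$ and $\At_K=0$, since torsion can be removed and $\Theta$ can be taken to be zero.

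The associated \emph{transverse Hessian operator} is a morphism of sheaves $D\colon K^\flat\to(S^2B^*\otimes K)^\flat$. It induces a map
\[
D\colon H^2(F;K)\to H^2(F;S^2B^*\otimes K).
\]

If $A$ is regular and $K=\ker\rho$ is abelian, then $K$ is an $F$-module. The \emph{extension class} $c\in H^2(F;K)$ is represented by $R^\tau(X,Y)=[\tau X,\tau Y]-\tau[X,Y]$, for any splitting $\tau\colon F\to A$.

\begin{theorem}\label{thm:main}
Let $A$ be any Lie algebroid. Then $\At_{A[1]}=0$ if and only if the following conditions hold:
\begin{enumerate}
\item $A$ is regular;
\item $K=\ker\rho$ is abelian;
\item the Molino class $\At_B\in H^1(F;B^*\otimes\End B)$ vanishes;
\item the class $\At_K\in H^1(F;B^*\otimes\End K)$ of the $F$-module $K$ vanishes;
\item $Dc=0$ in $H^2(F;S^2B^*\otimes K)$ for some transverse Hessian operator $D$.
\end{enumerate}
\end{theorem}

We prove this by viewing $A[1]$ as an affine bundle over $F[1]$.

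\subsection{Dg affine bundles}
Let $\cV$ be a dg vector bundle over $\cN$, generated in negative degrees. Let $Q_\cV$ be the linear homological vector field on its total space. For a cocycle $c\in\Gamma(\cV)$ of degree $1$, let $\cV_c$ denote this total space with the homological vector field
\[
Q=Q_\cV+c^\uparrow,
\]
where $c^\uparrow$ is the vertical lift of $c$.

Give the linear fibre coordinates $y$ and their differentials $\dot y$ \emph{weight} $1$, and give $\cS(\cN)$ weight $0$. This grades $\cS(\cV)$ and its derivations. No nonzero derivation has weight less than $-1$. The field $Q_\cV$ has weight $0$, and $c^\uparrow$ has weight $-1$. Vertical lifting identifies the complex $\Gamma(S^2T^*_\cN\otimes\cV)$ with the weight $-1$ part of $\cT(\cV)$, equipped with $[Q_\cV,-]$.

We call a Hessian datum \emph{invariant} if its three components are invariant. In that case $D_h$ is a cochain map.

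\begin{lemma}\label{lem:linear}
There is a natural bijection $h\mapsto Z_h$ between Hessian data on $\cV$ and sprays of weight $0$ on its total space. It satisfies
\[
[s^\uparrow,Z_h]=(D_hs)^\uparrow\qquad\text{for all } s\in\Gamma(\cV).
\]
The datum $h$ is invariant if and only if $[Q_\cV,Z_h]=0$.
\end{lemma}
\begin{proof}
A spray $Z$ of weight $0$ restricts to a spray on $\cN$. Locally it is determined by this restriction and by an equation
\[
Z\dot y=-2\gamma\dot y-\sigma y,
\]
where $\gamma$ and $\sigma$ are arbitrary degree $0$ matrices over $\cS_1(\cN)$ and $\cS_2(\cN)$. With $\Theta=\sigma-Z(\gamma)-\gamma^2$, the equation reads
\[
\big((Z+\gamma)^2+\Theta\big)y=0.
\]
Regard $\gamma$ as the matrix of a connection on $\cV$. The last equation says that $\nabla^2+\Theta$ annihilates the tautological section, a condition independent of the frame. This gives the bijection.

For a section $s$ of degree $0$, written as a column of functions,
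\[
[s^\uparrow,Z]\dot y=-2\gamma\dot s-\sigma s-Z\dot s=-D_hs.
\]
By our sign convention for tensors, this is the stated formula. Sections of other degrees reduce to this case after multiplication by a formal constant of the opposite degree.

The bijection commutes with vector bundle automorphisms, also after adjoining formal constants. Applying this to $1+\varepsilon Q_\cV$, with $\varepsilon$ of degree $-1$, proves the last claim.
\end{proof}

Define the \emph{Hessian obstruction} of $c$ to be the set
\[
\Hess(c)=\{[D_hc] : h\text{ invariant}\}\subseteq H^1(\Gamma(S^2T_\cN^*\otimes\cV)).
\]
It depends only on the class of $c$. It is nonempty exactly when $\At_\cN=0$ and $\At(\cV)=0$. It is then an affine subspace, since $D_h$ depends affinely on $Z_h$.

\begin{lemma}\label{lem:affine}
The dg manifold $\cV_c$ has an invariant spray with no component of positive weight if and only if $0\in\Hess(c)$.
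\end{lemma}
\begin{proof}
The sprays with no component of positive weight are the $Z=Z_h+\eta^\uparrow$, where $\eta$ is a degree $0$ section of $S^2T^*_\cN\otimes\cV$. The bracket $[c^\uparrow,\eta^\uparrow]$ has weight $-2$, so it is zero. Therefore
\[
[Q,Z]=[Q_\cV,Z_h]+(D_hc+Q\eta)^\uparrow.
\]
The two terms have weights $0$ and $-1$. They both vanish exactly when $h$ is invariant and $D_hc=-Q\eta$.
\end{proof}

\subsection{The criterion for Lie $n$-algebroids}
The tower in the next theorem is modelled on the Postnikov tower of rational homotopy theory. The key point is that every invariant spray respects it.

\begin{theorem}\label{thm:tower}
Let $\cM$ be a Lie $n$-algebroid.
\begin{enumerate}
\item If $\At_\cM=0$, then $\cM$ is regular and has abelian isotropy.
\item If $\cM$ is regular and has abelian isotropy, then there is a canonical tower
\[
\cM=\cM_n\to\cM_{n-1}\to\cdots\to\cM_0=F[1],\qquad F=\im\ell_1.
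\]
For $k\geq 1$ we have $\cM_k\cong(\cV_k)_{c_k}$, for a canonical dg vector bundle $\cV_k$ over $\cM_{k-1}$ and a canonical class $[c_k]\in H^1(\Gamma(\cV_k))$.
\item In this tower, $\At_{\cM_k}=0$ if and only if $\At_{\cM_{k-1}}=0$, $\At(\cV_k)=0$ and $0\in\Hess(c_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\nabla$ be an invariant torsion-free connection, so that
\begin{equation}\label{eq:inv}
[Q,\nabla_XY]=\nabla_{[Q,X]}Y+(-1)^{|X|}\nabla_X[Q,Y].
\end{equation}
Put $I=\cO^{>0}\cdot\X(\cM)$. The quotient $\X(\cM)/I$ is $\bigoplus_k\Gamma(E_k)[k]$, and $[Q,-]$ induces $\pm\ell_k$ on it. For $X$ of degree $0$, the operator $\nabla_X$ descends to this quotient and depends there only on $X|_{C^\infty(M)}$. This defines connections on the $E_k$. The field $[Q,X]$ has degree $1$, so it lies in $I$. By~\eqref{eq:inv}, each $\ell_k$ is parallel, and therefore has constant rank.

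For $a,b\in\fa$, torsion-freeness and~\eqref{eq:inv} give
\[
[a,b]_Q=\nabla_{[Q,a]}b-\nabla_b[Q,a]=\nabla_{[Q,a]}b-\nabla_{[Q,b]}a+[Q,\nabla_ba].
\]
Modulo $I$, this is $\nabla_{\rho(a)}\bar b-\nabla_{\rho(b)}\bar a$ plus a section of $\im\ell_2$. So the isotropy is abelian.

(2) We construct local coordinates; each letter below stands for a list of functions. Start from a foliation chart $(x_0,t_0)$ for $F$, with $x_0$ constant on the plaques. For $j\ge1$, put $\theta_j=Qt_{j-1}$. The classes of the $\theta_j$ form a frame of $\im\ell_j^*\subseteq E_j^*$. Complete it by functions $x_j$ of degree $j$ to a frame of $\ker\ell_{j+1}^*$, and then by functions $t_j$ to a frame of $E_j^*$. This is possible by regularity. In the resulting coordinates,
\[
Qx_0=0,\qquad Qt_j=\theta_{j+1},\qquad Q\theta_j=0.
\]
For $j\ge1$, the function $Qx_j$ is a sum of products of functions of positive degree. So it involves only coordinates of degree at most $j$.

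Let $\cO_k\subseteq\cO$ be the sheaf of subalgebras generated by $\cO^{\le k}$ and $Q\cO^{\le k}$. It is stable under $Q$. Locally it is the algebra of functions of $\theta_{k+1}$ and of the coordinates of degree at most $k$. Hence it defines a dg manifold $\cM_k$, with $\cM_0=F[1]$ and $\cM_n=\cM$. For $k\ge1$, the fibre coordinates of $\cM_k\to\cM_{k-1}$ are
\[
y=(x_k,t_k,\theta_{k+1}).
\]

Let $\cL$ be the local $\cO_{k-1}$-span of $1$ and $y$. We claim that $Q\cL\subseteq\cL$. It suffices to show that $Qx_k$ has no term of order two or more in $y$. For $k\ge2$ this holds because $k+1<2k$. For $k=1$, let $a,b$ be coordinate vector fields corresponding to members of $(x_1,t_1)$. Then $\rho(a)=\rho(b)=0$, and
\[
b(a(Qx_1))=-[a,b]_Q(x_1)=0,
\]
because the isotropy is abelian and $x_1$ annihilates $\im\ell_2$. This proves the claim.

Since $\cO^k\subseteq\cL$, it follows that $\cL$ is the $\cO_{k-1}$-module generated by $1$, $\cO^k$ and $Q\cO^k$. So $\cL$ is globally defined. The locally free quotient in the exact sequence of dg modules
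\[
0\to\cO_{k-1}\to\cL\to\Gamma(\cV_k^*)\to0
\]
defines $\cV_k$. A splitting as graded modules identifies $\cM_k$ with the total space of $\cV_k$, and $Q$ with $Q_{\cV_k}+c_k^\uparrow$. Here $c_k$ is a cocycle representing the class of this extension.

(3) By Lemma~\ref{lem:affine}, it suffices to show that an invariant spray $Z$ on $\cM_k$ has no component of positive weight. We work locally. Write $\cS=\cS(\cM_k)$, and let $W_0$ and $W_1$ be its parts of weight $0$ and of weight at most $1$. Both are stable under $Q$.

All fibre coordinates have degree at least $k\geq 1$, so $\cS^{<k}\subseteq W_0$ and $\cS^k\subseteq W_1$. The coordinates above then show that
\begin{itemize}
\item $W_0$ is the algebra generated by $\cS^{<k}$ and $Q\cS^{<k}$;
\item $W_1$ is the $W_0$-module generated by $1$, $\cS^k$ and $Q\cS^k$.
\end{itemize}
The derivation $Z$ preserves degrees and commutes with $Q$. Hence it preserves $W_0$ and $W_1$. Its components of positive weight thus vanish on $W_1$, which generates $\cS$. So they are zero.
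\end{proof}

\subsection{Proof of the main theorem}
It remains to express the Hessian obstruction over $F[1]$ in transverse terms. The comparison of cohomologies below is of the same kind as the one in~\cite{CXX}.

\begin{lemma}\label{lem:transverse}
Let $K$ be a module over a regular foliation $F$. There are canonical isomorphisms
\[
H^p\big(\Gamma(S^rT^*_{F[1]}\otimes\pi^*K)\big)\cong H^p(F;S^rB^*\otimes K).
\]
Every invariant Hessian datum on $\pi^*K\to F[1]$ induces a transverse Hessian datum on $K$, and every transverse datum arises in this way. The two Hessian operators induce the same map on cohomology.
\end{lemma}
\begin{proof}
Take a foliation chart $(x,t)$, with $x$ transverse, and put $\theta=Qt$. Then
\[
\cS(F[1])=C^\infty(x,t)[\theta,\dot x,\dot t,\dot\theta],\qquad Q=\theta\,\partial_t+\dot\theta\,\partial_{\dot t}.
\]
By the Poincar\'e lemma, the local cohomology lies in degree $0$ and consists of the functions of $(x,\dot x)$. So the sheaves of sections of $S^rT^*_{F[1]}\otimes\pi^*K$ form a fine resolution of $(S^rB^*\otimes K)^\flat$. This gives the isomorphisms.

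An invariant spray on $F[1]$ preserves the closed elements of degree $0$. It therefore induces compatible sprays on the local leaf spaces. In a flat frame of $K$, a connection matrix $\gamma$ and a tensor $\Theta$ have entries of degree $0$. They are invariant exactly when these entries are closed, that is, depend only on $(x,\dot x)$. Thus the invariant pairs $(\nabla^{\pi^*K},\Theta)$ are exactly the transverse ones. For an invariant datum $h$, the operator $D_h$ is a morphism of the above resolutions that extends the transverse operator $D$. So the two induce the same map on cohomology.

It remains to lift a compatible family of sprays on the local leaf spaces to an invariant spray on $F[1]$. In each chart, take the product with the flat spray in $t$. A partition of unity gives a spray $Z_M$ on $M$ that agrees with the given sprays on functions of $(x,\dot x)$. It has a unique invariant extension $Z$ to $(T_M[1],d)$, given in coordinates $z$ by
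\[
Z\dot z=Z_M\dot z,\qquad Z(d\dot z)=d(Z_M\dot z).
\]
The kernel of $\cS(T_M[1])\to\cS(F[1])$ is the ideal locally generated by $dx$ and $d\dot x$. We have $Z(dx)=d\dot x$. Also, $Z(d\dot x)$ lies in this ideal, because $Z_M\dot x$ depends only on $(x,\dot x)$. Hence $Z$ descends to the required spray on $F[1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) are necessary by Theorem~\ref{thm:tower}(1), so assume them. The tower is then $A[1]\to F[1]$, with $\cV_1=\pi^*K[1]$. A splitting $\tau$ gives $c_1=\pm R^\tau$. By Theorem~\ref{thm:tower}(3), $\At_{A[1]}=0$ if and only if $0\in\Hess(c_1)$. By Lemma~\ref{lem:transverse}, this holds if and only if transverse Hessian data exist and one of their operators kills $c$. These are conditions (3), (4) and (5).
\end{proof}

\subsection{Examples}
For transitive $A$ we have $B=0$, so conditions (3)--(5) are vacuous, and we recover the existence result of~\cite{PSV}. If the Atiyah sequence splits as a sequence of Lie algebroids, then $c=0$, and (5) follows from (3) and (4).

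\begin{example}
Let $M=\mathbb S^1\times\R$, with coordinates $(t,x)$, and let $F$ be spanned by $\partial_t$. Let $\partial_t$ act on the trivial line bundle $K$ by $\partial_t+x$, and put $A=F\ltimes K$. Conditions (1)--(3) hold, and $\At_{K[1]}$ and $\At_{F[1]}$ both vanish. The class $\At_K$ is represented by $-dt\otimes dx$, while the coboundaries are the forms $(\partial_tg)\,dt\otimes dx$. Integration over $\mathbb S^1$ shows that (4) fails. Hence $\At_{A[1]}\ne0$.
\end{example}

Now let $p\colon M\to N$ be a fibre bundle with compact, connected, simply connected fibre $L$. Let $A$ be a Lie algebroid with $\im\rho=F=\ker dp$ and abelian kernel $K$. Parallel transport along the fibres gives $K=p^*K_0$. Transverse Hessian data on $K$ are then just Hessian data on $K_0\to N$.

A \emph{period} of $c$ is a local section of $K_0$ of the form
\[
x\longmapsto\int_{C_x}R^\tau,
\]
where $C_x\in H_2(p^{-1}(x);\R)$ is a locally constant family over a connected open subset of $N$. We call a section \emph{clean} if, near each of its zeros, it is a linear map in suitable coordinates and a suitable frame. By~\cite{Seol}, this is equivalent to meeting the zero section cleanly in the usual sense.

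\begin{theorem}\label{thm:periods}
In this situation, $\At_{A[1]}=0$ if and only if some Hessian operator on $K_0$ annihilates all periods of $c$. In particular:
\begin{enumerate}
\item If $K$ has rank one or $\dim N=1$, then $\At_{A[1]}=0$ if and only if every period whose $1$-jet vanishes at some point vanishes identically.
\item If $\dim H_2(L;\R)=1$, then $\At_{A[1]}=0$ if and only if the periods are clean.
\end{enumerate}
\end{theorem}
\begin{proof}
By fibrewise Hodge theory, a class in $H^2(F;p^*W)$ vanishes exactly when all its periods do. Over a trivialization $U\times L$, a Hessian operator $D$ acts on fibrewise forms through the variables of $U$. This action commutes with the fibrewise differential and with integration over cycles in $L$. Hence the periods of $Dc$ are the images under $D$ of those of $c$. The first assertion now follows from Theorem~\ref{thm:main}.

Suppose that $Ds=0$. Use normal coordinates at a point $x$, and a frame that is parallel along rays. Then $\varphi(t)=s(tv)$ satisfies
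\begin{equation}\label{eq:ode}
\varphi''(t)+\Theta_{tv}(v,v)\varphi(t)=0.
\end{equation}

(1) By~\eqref{eq:ode}, the zero set of the $1$-jet of a solution of $Ds=0$ is open. It is also closed. This proves necessity.

Conversely, assume the condition. Over a small ball the periods form a finite-dimensional vector space, and taking the $1$-jet at any point is injective on it. So the $1$-jets of periods form a subbundle $J\subseteq J^1K_0$. For any Hessian operator $D_0$, the rule $j^1_xs\mapsto(D_0s)(x)$ defines a bundle map on $J$. Extend it to $R\colon J^1K_0\to S^2T_N^*\otimes K_0$. Then $D_0-R\circ j^1$ annihilates all periods.

We check that this is a Hessian operator. Adding tensors $\Gamma$ and $\gamma$ to the connections on $N$ and $K_0$ changes $D_0$ by a first-order operator. Its symbol sends $q\in\Hom(T_N,K_0)$ to the quadratic map
\[
v\longmapsto2\gamma(v)q(v)-q(\Gamma(v,v)).
\]
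Every symbol has this form: use $\Gamma$ if $K$ has rank one, and $\gamma$ if $\dim N=1$. The remaining term of order zero is absorbed in $\Theta$.

(2) If $Ds=0$ and $s(x)=0$, then $s(v)=G(v)\,ds_x(v)$. Here $G(v)$ is the value at $t=1$ of the matrix solution of~\eqref{eq:ode} with initial value $0$ and initial derivative $\id$. The map $G$ is smooth and $G(0)=\id$, so $s$ is clean.

Conversely, the periods are locally the constant multiples of one section. If this section is clean, then near each point it is linear or constant in suitable coordinates and a suitable frame. So it is annihilated by a local Hessian operator $D_j$. For a partition of unity $\chi_j$ on $N$, the operator $\sum\chi_jD_j$ annihilates all periods. It is a Hessian operator by Lemma~\ref{lem:linear}, applied to the spray $\sum\chi_jZ_j$, where $Z_j$ is the spray of $D_j$.
\end{proof}

\begin{example}
Let $M=\mathbb S^2\times\R$, foliated by spheres, and let $\omega_0$ be an area form on $\mathbb S^2$. Let $A_f$ be the central extension of $F$ by the trivial line bundle with cocycle $f(x)\omega_0$. Conditions (1)--(4) of Theorem~\ref{thm:main} hold for every $f$, and $\At_{K[1]}=\At_{F[1]}=0$. By Theorem~\ref{thm:periods}, $\At_{A_f[1]}=0$ if and only if $f\equiv0$ or all zeros of $f$ are simple. So condition (5) holds for $f=x$ and fails for $f=x^2$.
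\end{example}

\begin{example}
Give $\mathbb S^2\times N$ the Poisson structure with symplectic leaves $(\mathbb S^2\times\{x\},a(x)\omega_0)$, where $a>0$. Let $A$ be its cotangent Lie algebroid, so that $K_0=T_N^*$. For functions $f,g$ on $\mathbb S^2$, the conormal component of $[df,dg]=d(a^{-1}\{f,g\}_0)$ is $-a^{-2}\{f,g\}_0\,da$. Thus $R^\tau=\pm\omega_0\otimes da$, and the periods are the constant multiples of $da$. Hence $\At_{A[1]}=0$ if and only if $a$ is a Morse--Bott function.
\end{example}

\section{Todd classes of Lie algebroids}

We finally compare Todd classes along the Atiyah sequence. We use the following result of Laurent-Gengoux, Lavau and Strobl~\cite[Theorems~2.7 and~2.8]{LLS}. If $\cF=\rho\Gamma(A)$ has a resolution of length $n$ by section modules of vector bundles, then it has a universal Lie $n$-algebroid $\cU$, and there is a morphism $\phi\colon A[1]\to\cU$ over $\id_M$. We do not define a Todd class of $\cF$ without such a resolution.

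For a Lie algebra $\fg$, we identify $\prod_kH^k(\Omega^k(\fg[1]))$ with the invariant formal power series on $\fg$. We normalize this so that $\str\At(\pi^*V)^k$ is the polynomial $\xi\mapsto\tr_V(\xi^k)$ for every $\fg$-module $V$.

\begin{theorem}\label{thm:todd}
Let $A$ be any Lie algebroid.
\begin{enumerate}
\item For every submanifold $\Sigma$ along which $\rho$ has constant rank,
\[
i^*\Td_{A[1]}=\Td_{K_\Sigma[1]}\cdot\Td(\pi^*B_\Sigma).
\]
If $A$ is regular, the last factor is $1$.
\item If $\Sigma$ is a point with isotropy Lie algebra $\fg$, then
\[
(i^*\Td_{A[1]})(\xi)=\det\frac{1-e^{-\ad\xi}}{\ad\xi}\cdot\det\frac{\lambda(\xi)}{1-e^{-\lambda(\xi)}}.
\]
This equals $\Td_{\fg[1]}$ if and only if $\lambda(\xi)$ is nilpotent for every $\xi\in\fg$.
\item Suppose that $\cF$ has a finite resolution as above, and let $\cR$ be the homotopy fibre of $T\phi$. Then the cohomology of $\Gamma(\cR|_M)$ is $\cK[1]$, and
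\[
\Td_{A[1]}=\Td(\cR)\cdot\phi^*\Td_\cU.
\]
For regular $A$, we have $\Td_{A[1]}=\Td(\pi^*K)^{-1}\cdot\rho^*\Td_{F[1]}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The bundle $T_{K_\Sigma[1]}$ is an extension of $\pi^*T_\Sigma$ by $\pi^*K_\Sigma[1]$. The quotient is pulled back from an ordinary manifold, so its Todd class is $1$. Hence $\Td_{K_\Sigma[1]}=\Td(\pi^*K_\Sigma[1])$. The formula now follows from Lemmas~\ref{lem:add} and~\ref{lem:filt}. If $A$ is regular, then elements of $K_\Sigma$ extend to sections of $K$, so $\lambda=0$.

(2) The formula is the case of (1) in which $\Sigma$ is a point. Let $\mu_j$ be the nonzero complex eigenvalues of $\lambda(\xi)$. On the line through $\xi$, the second determinant is the Taylor series of
\[
\prod_j\frac{t\mu_j}{1-e^{-t\mu_j}}.
\]
Each factor is a meromorphic function of $t\in\mathbb C$ with poles and without zeros. So the product equals $1$ exactly when it is empty.

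(3) By definition, $\cR$ fits into an exact sequence $0\to\phi^*T_\cU[-1]\to\cR\to T_{A[1]}\to0$. Lemma~\ref{lem:add} gives the product formula. The complex $\Gamma(T_{A[1]}|_M)$ has cohomology $\cK$ in degree $-1$ and $\cB$ in degree $0$. The complex $\Gamma(T_\cU|_M)$ has cohomology $\cB$ in degree $0$ only, and $T\phi$ induces the identity of $\cB$. The long exact sequence gives the cohomology of $\Gamma(\cR|_M)$. For regular $A$, apply Lemma~\ref{lem:add} to $0\to\pi^*K[1]\to T_{A[1]}\to\rho^*T_{F[1]}\to0$.
\end{proof}

The regular formula in (3) is an invariant form of~\cite[Proposition~5.7]{Xiang}. However, the factor $\Td(\pi^*K)$ cannot in general be removed by a projection, contrary to Propositions~5.6(1) and~5.9(1) of the arXiv version of that paper. In the notation used there, the terms $\tr(\beta_A^k)$ contribute to the same component as $\tr(\alpha_B^k)$. They can cancel it.

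\begin{example}\label{ex:todd}
On $\mathbb S^1\times\R$, let $F$ be spanned by $X=\partial_t+x^2\partial_x$. Trivialize $B$ by the class $b$ of $\partial_x$. The Bott action is $\nabla_Xb=-2xb$; extend it by $\nabla_{\partial_x}b=0$. Then $R(X,\partial_x)b=2b$. This cocycle is exact only if $Xg+2xg=2$ for some function $g$, which is impossible on the circle $x=0$. So $\At_B\ne0$. Since $B$ has rank one, its first scalar Atiyah class $\ch_1(B)\in H^1(F;B^*)$ is nonzero.

Let $A=F\ltimes B$, with $B$ abelian. The anchor $A\to F$ has a Lie algebroid section, so $\rho^*\ch_1(B)\ne0$ in $H^1(A;B^*)$. On the other hand, $K=B$, and $\Td_{F[1]}=\Td(\pi^*B)$ by~\cite{CXX}. Theorem~\ref{thm:todd}(3) gives $\Td_{A[1]}=1$, and in particular $\ch_1(T_{A[1]})=0$. Hence no linear map sends $\ch_1(T_{A[1]})$ to $\rho^*\ch_1(B)$, and no degree-preserving linear map sends $\Td_{A[1]}$ to the pullback of the Todd class of $F$.
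\end{example}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem{BL} P.~Batakidis and S.~Lavau, \emph{Atiyah classes of Lie algebroid homotopy modules}, arXiv:2406.05204.

\bibitem{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{From Atiyah classes to homotopy Leibniz algebras}, Comm. Math. Phys. \textbf{341} (2016), 309--349.

\bibitem{CXX} Z.~Chen, M.~Xiang and P.~Xu, \emph{Atiyah and Todd classes arising from integrable distributions}, J. Geom. Phys. \textbf{136} (2019), 52--67; arXiv:1711.11253.

\bibitem{LLS} C.~Laurent-Gengoux, S.~Lavau and T.~Strobl, \emph{The universal Lie $\infty$-algebroid of a singular foliation}, Doc. Math. \textbf{25} (2020), 1571--1652. Numbering as in arXiv:1806.00475.

\bibitem{LLR} C.~Laurent-Gengoux, R.~Louis and L.~Ryvkin, \emph{An invitation to singular foliations}, arXiv:2407.14932.

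\bibitem{LSX} H.-Y. Liao, M.~Sti\'enon and P.~Xu, \emph{Formality theorem for differential graded manifolds}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 27--43.

\bibitem{MSX} R.~A. Mehta, M.~Sti\'enon and P.~Xu, \emph{The Atiyah class of a dg-vector bundle}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 357--362.

\bibitem{Molino} P.~Molino, \emph{Classe d'Atiyah d'un feuilletage et connexions transverses projetables}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{272} (1971), A779--A781.

\bibitem{PSV} F.~Pugliese, G.~Sparano and L.~Vitagliano, \emph{Multiplicative connections and their Lie theory}, arXiv:2011.04597.

\bibitem{Seol} S.~Seol, \emph{The Atiyah class of DG manifolds of amplitude $+1$}, arXiv:2312.16622.

\bibitem{SX} M.~Sti\'enon and P.~Xu, \emph{Atiyah classes and Kontsevich--Duflo type theorem for dg manifolds}, Banach Center Publ. \textbf{123} (2021), 63--110.

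\bibitem{Vai} A.~Yu. Va\u{\i}ntrob, \emph{Lie algebroids and homological vector fields}, Russian Math. Surveys \textbf{52} (1997), 428--429.

\bibitem{Xiang} M.~Xiang, \emph{Atiyah and Todd classes of regular Lie algebroids}, arXiv:2110.04720.

\bibitem{Zeng} Q.~Zeng, \emph{Derived Lie $\infty$-groupoids and algebroids in higher differential geometry}, arXiv:2210.05856.

\end{thebibliography}

\end{document}
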